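\documentclass[leqno,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\uS}{\underline{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}

\title{\bf A short proof of the convergence in law\\ of the branching random walk seen from its tip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Madaule proved that the extremal particles of a branching random walk in the boundary case converge in law to a decorated Poisson point process. We give a short proof of this theorem under the same assumptions. We follow the Laplace functional in a weighted $L^1$ space in which the killed random walk preserves mass, and where the union bound is enough to determine its asymptotic shape. The proof uses neither a spine decomposition nor the second moment method. A\"{\i}d\'ekon's theorem on the minimum is obtained along the way instead of being assumed.
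\end{abstract}

\section{Introduction}

Let $L$ be a point process on $\R$. The branching random walk with reproduction law $L$ starts from one particle at $0$. In each generation every particle is replaced by its children, whose displacements from their parent form an independent copy of $L$. We write $|z|$ for the generation of a particle $z$, $V(z)$ for its position, and $M_n:=\min_{|z|=n}V(z)$, with $\min\emptyset=\infty$.

Hu and Shi \cite{HS} and Addario-Berry and Reed \cite{AR} showed that $M_n$ grows like $\frac32\log n$, and Bramson and Zeitouni \cite{BZ} studied its tightness through a recursion. A\"{\i}d\'ekon \cite{A} proved that $M_n-\frac32\log n$ converges in law; Bramson, Ding and Zeitouni \cite{BDZ} found a shorter proof under stronger assumptions. Brunet and Derrida \cite{BD} predicted the structure of the whole configuration near the minimum. Their prediction was established for branching Brownian motion in \cite{ABBS,ABK}, and for branching random walks by Madaule \cite{M}. The purpose of this paper is to give a simpler proof of Madaule's theorem.

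Our assumptions are those of \cite{A,M}. The number of children may be infinite. With $y_+:=\max(y,0)$, $X:=\sum_{|z|=1}\ee^{-V(z)}$ and $\widetilde X:=\sum_{|z|=1}V(z)_+\ee^{-V(z)}$, we suppose throughout that
\begin{gather}
\E\Big[\sum_{|z|=1}1\Big]>1,\qquad \E[X]=1,\qquad \E\Big[\sum_{|z|=1}V(z)\ee^{-V(z)}\Big]=0,\label{H1}\\
L\text{ is non-lattice, i.e. no set $s+t\mathbb Z$ carries $L$ almost surely},\label{H2}\\
\sigma^2:=\E\Big[\sum_{|z|=1}V(z)^2\ee^{-V(z)}\Big]<\infty,\quad \E[X(\log_+X)^2]<\infty,\quad \E[\widetilde X\log_+\widetilde X]<\infty.\label{H3}
\end{gather}
The only limit theorems on branching random walks that we borrow concern the additive and derivative martingales (\cite{L}, \cite{BK}, \cite[Proposition A.3]{A}): almost surely,
\begin{equation}\label{mart}
W_n:=\sum_{|z|=n}\ee^{-V(z)}\to0,\qquad Z_n:=\sum_{|z|=n}V(z)\ee^{-V(z)}\to Z_\infty\in[0,\infty),
\end{equation}
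and $Z_\infty>0$ on the event of survival. In particular $M_n\to\infty$ almost surely. Put
\[
a_n:=\tfrac32\log n,\qquad \mu_n:=\sum_{|z|=n}\delta_{V(z)-a_n+\log Z_\infty},\qquad \mu_n':=\sum_{|z|=n}\delta_{V(z)-M_n}.
\]
Point processes are random locally finite counting measures on $\R$, with the vague topology. We write $x+\nu$ for the translate of $\nu$ by $x$, and $\langle\nu,f\rangle:=\int f\dd\nu$.

\begin{theorem}[Madaule \cite{M}]\label{main}
Assume \eqref{H1}--\eqref{H3}. There exist $\lambda\in(0,\infty)$ and a point process $\cD$ on $\R_+$, with an atom at $0$, such that, conditionally on survival, $(\mu_n,Z_n)$ converges in law to $(\mu_\infty,Z_\infty)$, where $\mu_\infty$ is independent of $Z_\infty$ and
\[
\mu_\infty=\sum_{x\in\cP}\big(x+\cD^{(x)}\big).
\]
Here $\cP$ is a Poisson point process with intensity $\lambda\ee^x\dd x$ and, given $\cP$, the $\cD^{(x)}$ are independent copies of $\cD$.
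\end{theorem}

\begin{corollary}[\cite{M}]\label{cor}
Conditionally on survival, $\mu_n'$ converges in law to $\sum_{x\in\cP'}(x+\cD^{(x)})$. Here, given a standard exponential variable $\xi$, the process $\cP'$ is the sum of $\delta_0$ and a Poisson point process with intensity $\xi\ee^x\dd x$ on $\R_+$.
\end{corollary}

The proof in \cite{M} takes the results of \cite{A} as input and extends their method to the sums $\sum_{|z|=n}\ee^{-\beta V(z)}$, $\beta>1$, which we shall not need. It localizes the paths of extremal particles, controls the siblings of a spine, and obtains the decoration from Maillard's characterization of superposable processes \cite{Mai}. In \cite{A,BDZ,M}, much of the work goes into showing that a truncated first moment is asymptotically exact.

Here this comes from a conservation law. The Laplace functional of the process started at $x$ is encoded by a function $h_n(x)$ which, by the union bound, is a subsolution of the linear equation of a centred random walk. When killed below $0$, this walk preserves a weighted mass. A crude estimate shows that the mass entering from the negative half-line is summable in $n$. Since mass is nonnegative, the losses in the union bound must be summable as well, so $h_n$ asymptotically solves the linear equation. This gives information only in $L^1$, but that is enough once the starting point is averaged over a small interval.

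Several ingredients come from earlier work. Comparison with the linear Dirichlet problem on the diffusive scale is the method of Hamel, Nolen, Roquejoffre and Ryzhik \cite{HNRR,NRR} for the F-KPP equation; see also \cite{G,Hu} for nonlocal and lattice equations. Conditioning on an early generation to make $Z_\infty$ appear is due to Lalley and Sellke \cite{LS}, and our use of a truncated first moment at that step is in the spirit of \cite{BM}. The expression of the limiting constant as $\lim_n\int_0^\infty xh_n(x)\dd x$ is known for branching Brownian motion \cite{LS,ABK} and for the minimum of a branching random walk \cite{BDZ,CL}. The result closest to our Proposition \ref{profile} is that of Chataignier and Luo \cite{CL}. They prove a pointwise version for the minimum by the second moment method, conjecture one for Laplace functionals, and suggest it as a route to the decoration. We neither prove nor use the pointwise version. To our knowledge, the proof of Theorem \ref{main} through the $L^1$ argument is new.

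Section 2 states three intermediate results and deduces Theorem \ref{main} and Corollary \ref{cor} from them. They are proved in Sections 3, 4 and 5. The classical facts on random walks that we use are stated in Sections 3.1 and 5.1. The letter $c$ denotes constants which do not depend on $n$ and may change from line to line.

\section{Main steps of the proof of Theorem \ref{main}}

Let $\cC$ be the set of functions $f=\sum_{i=1}^d\theta_i\one_{(-\infty,b_i]}$ with $d\ge1$, $b_i\in\R$ and $\theta_i\in(0,\infty]$. We use the conventions $\infty\cdot0=0$ and $\ee^{-\infty}=0$. For $f\in\cC$ and $x\in\R$, define
\[
h_n(x):=\ee^x\,\E\Big[1-\exp\Big(-\sum_{|z|=n}f(x+V(z))\Big)\Big].
\]
We shall compare $h_n$ with
\[
\gamma_n(x):=\kappa\,\frac{x_+}{n^{3/2}}\,\ee^{-x^2/(2\sigma^2n)},\qquad \kappa:=\frac1{\sigma^3}\sqrt{\frac2\pi},
\]
which satisfies $\int x\gamma_n(x)\dd x=1$ and $\int\gamma_n(x)\dd x\to0$. Let $\cF_n$ be the $\sigma$-field generated by the first $n$ generations, and $\cF_\infty:=\bigvee_n\cF_n$.

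\subsection{Main preliminary results}

The first result is a rough bound.

\begin{proposition}\label{rough}
For every $b\ge0$ there is $c_b<\infty$ such that, for all $f\in\cC$ vanishing on $(b,\infty)$, all $n\ge1$ and all $x\le2\log n$, we have $h_n(x)\le c_b\,n^{-5/4}$.
\end{proposition}

The second is the core of the argument.

\begin{proposition}\label{profile}
{\rm(i)} For every $f\in\cC$ there is $I(f)\in[0,\infty)$ such that
\[
\lim_{n\to\infty}\int_0^\infty(1+x)\,\big|h_n(x)-I(f)\gamma_n(x)\big|\dd x=0.
\]
{\rm(ii)} For every $b\ge0$, $I(\theta\one_{(-\infty,b]})\to0$ as $\theta\to0$.

\noindent{\rm(iii)} $I(\infty\one_{(-\infty,1]})>0$.
\end{proposition}

The third turns these estimates into convergence of Laplace functionals.

\begin{theorem}\label{laplace}
For every $f\in\cC$, every $B\in\cF_\infty$ and every $\cF_\infty$-measurable real random variable $Y$,
\[
\lim_{n\to\infty}\E\Big[\exp\Big(-\sum_{|z|=n}f(Y+V(z)-a_n)\Big);B\Big]=\E\Big[\exp\big(-\kappa I(f)\ee^{-Y}Z_\infty\big);B\Big].
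\]
\end{theorem}

With $f=\infty\one_{(-\infty,1]}$ and $Y$ constant, Theorem \ref{laplace} and Proposition \ref{profile}(iii) give the main theorem of \cite{A}.

\subsection{Proof of Theorem \ref{main}, assuming the preliminary results}

We use two standard criteria \cite[Lemma 4.5 and Theorem 4.2]{K}. A sequence of point processes is relatively compact in law if the mass of each bounded interval is tight. It converges in law to a point process without fixed atoms if the masses of any finite family of intervals $(s,t]$ converge jointly in law to the corresponding masses of that process.

\medskip\noindent\emph{Step 1: a formula for $I(f)$.}
Let $f\in\cC$ vanish on $(b,\infty)$, with $b\ge0$. For $x<0$ we have $h_n(x)\le\min(\ee^x,c_bn^{-5/4})$ by Proposition \ref{rough}. Together with Proposition \ref{profile}(i), this gives
\[
\int_\R x_+h_n(x)\dd x\to I(f),\qquad \int_\R h_n(x)\dd x\to0.
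\]
For $f=\infty\one_{(-\infty,0]}$, the second limit says that $\E[\ee^{-M_n}]\to0$. In the first, the substitution $x=y-M_n$ yields
\[
\int_\R x_+h_n(x)\dd x=\E\Big[\ee^{-M_n}\int_{-\infty}^b(y-M_n)_+\,\ee^y\big(1-\ee^{-\langle y+\mu_n',f\rangle}\big)\dd y\Big],
\]
where an empty generation contributes $0$. Replacing $(y-M_n)_+$ by $(-M_n)_+$ changes the right side by at most $\E[\ee^{-M_n}]\int_{-\infty}^b|y|\ee^y\dd y$, which tends to $0$. Hence
\begin{equation}\label{formula}
\E\big[(-M_n)_+\ee^{-M_n}\psi_f(\mu_n')\big]\to I(f),\qquad \psi_f(\nu):=\int_\R\ee^y\big(1-\ee^{-\langle y+\nu,f\rangle}\big)\dd y.
\end{equation}
Here $\nu$ ranges over the closed set of counting measures whose smallest atom is $0$. On this set $\psi_f\le\ee^b$. Moreover $\psi_f$ is continuous there, since $\nu_j\to\nu$ implies $\nu_j([0,t])\to\nu([0,t])$ for all but countably many $t$.

\medskip\noindent\emph{Step 2: the decoration.}
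For $f=\infty\one_{(-\infty,1]}$ the function $\psi_f$ is the constant $\ee$. By \eqref{formula} and Proposition \ref{profile}(iii),
\[
\lambda:=\kappa\lim_{n\to\infty}\E\big[(-M_n)_+\ee^{-M_n}\big]
\]
exists in $(0,\infty)$. For large $n$, let $\cD_n$ have the law of $\mu_n'$ under the probability measure proportional to $(-M_n)_+\ee^{-M_n}\dd\P$. Then \eqref{formula} reads $\lambda\E[\psi_f(\cD_n)]\to\kappa I(f)$.

For $f=\theta\one_{(-\infty,b]}$, restricting the integral to $y\le0$ gives $\psi_f(\nu)\ge1-\ee^{-\theta\nu([0,b])}$. So Proposition \ref{profile}(ii) shows that $\cD_n([0,b])$ is tight for every $b$. Let $\cD$ be a subsequential limit in law of $\cD_n$. Its smallest atom is $0$, and $\lambda\E[\psi_f(\cD)]=\kappa I(f)$ for all $f\in\cC$.

Build $\mu_\infty$ from $\lambda$ and $\cD$ as in Theorem \ref{main}. By the exponential formula for Poisson processes,
\[
\E\big[\ee^{-\langle\mu_\infty,f\rangle}\big]=\ee^{-\lambda\E[\psi_f(\cD)]}=\ee^{-\kappa I(f)},\qquad f\in\cC.
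\]
By Proposition \ref{profile}(ii) again, $\mu_\infty((-\infty,b])<\infty$ almost surely for every $b$. Also $\mu_\infty$ has no fixed atom, because the intensity of $\cP$ is diffuse.

\medskip\noindent\emph{Step 3: convergence.}
Let $B\in\cF_\infty$ have positive probability and be contained in the event of survival. Apply Theorem \ref{laplace} with $Y=\log Z_\infty$ on $\{Z_\infty>0\}$ and $Y=0$ elsewhere. We get
\begin{equation}\label{mixing}
\E\big[\ee^{-\langle\mu_n,f\rangle}\,\big|\,B\big]\to\ee^{-\kappa I(f)}=\E\big[\ee^{-\langle\mu_\infty,f\rangle}\big],\qquad f\in\cC.
\end{equation}
This is the convergence of the Laplace transforms of the vectors $(\mu_n((-\infty,b_i]))_{i\le d}$. Hence $\mu_n\to\mu_\infty$ in law under $\P(\cdot\,|\,B)$. The limit is the same for all $B$, in particular for those of the form $\{Z_\infty\in\Gamma\}$ with $\Gamma\subset(0,\infty)$. Therefore, conditionally on survival, $(\mu_n,Z_\infty)$ converges in law to $(\mu_\infty,Z_\infty)$ with independent coordinates. Since $Z_n\to Z_\infty$ almost surely, Theorem \ref{main} follows.\qed

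\begin{proof}[Proof of Corollary \ref{cor}]
Consider the map which restricts a measure to $(-b,\infty)$ and then translates its smallest atom to $0$. It is almost surely continuous at $\mu_\infty$. It sends $\mu_n$ to $\mu_n'$ unless $\mu_n((-\infty,-b])>0$, and by \eqref{mixing} the probability of this event given survival tends to $1-\exp(-\lambda\ee^{-b})$. Letting $b\to\infty$, we find that $\mu_n'$ converges in law to $-x_0+\mu_\infty$, where $x_0:=\min\cP$. Finally, $\xi:=\lambda\ee^{x_0}$ is standard exponential, and given $x_0$ the other atoms of $-x_0+\cP$ form a Poisson process with intensity $\xi\ee^x\dd x$ on $\R_+$.
\end{proof}

\paragraph{Remark.} A decoration whose smallest atom is $0$ is determined in law by $\mu_\infty$ \cite[Corollary 3.2]{Mai}. So the whole sequence $\cD_n$ converges: $\cD$ is the limit of the branching random walk seen from its minimum, biased by $(-M_n)_+\ee^{-M_n}$.

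\section{Proof of Theorem \ref{laplace}, assuming Propositions \ref{rough} and \ref{profile}}

\subsection{The many-to-one formula}

Let $(S_n)$ be the random walk with $S_0=0$ and step law given by $\E[g(S_1)]=\E[\sum_{|z|=1}\ee^{-V(z)}g(V(z))]$. It is centred and non-lattice, with variance $\sigma^2\in(0,\infty)$. If $z_j$ denotes the ancestor of $z$ in generation $j$, induction on $n$ gives the usual many-to-one formula: for measurable $g\ge0$,
\begin{equation}\label{mto}
\E\Big[\sum_{|z|=n}\ee^{-V(z)}g(V(z_1),\dots,V(z_n))\Big]=\E[g(S_1,\dots,S_n)].
\end{equation}
Put $\uS_n:=\min_{0\le j\le n}S_j$. We use the two standard ballot estimates (\cite{Ko} and \cite[Lemma 2.2]{AS}): for $n\ge1$, $x\ge0$ and $0\le s\le t$,
\begin{align}
\P(x+\uS_n\ge0)&\le c(1+x)n^{-1/2},\label{ballot1}\\
\P(x+\uS_n\ge0,\ x+S_n\in[s,t])&\le c(1+x)(1+t-s)(1+t)n^{-3/2}.\label{ballot2}
\end{align}
Let $\tau_x:=\min\{j\ge0:x+S_j<0\}$. Wald's identity and \eqref{ballot1} give
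\begin{equation}\label{wald}
\E[S_n^2;\,x+\uS_n\ge0]\le\E[S_{n\wedge\tau_x}^2]=\sigma^2\sum_{j<n}\P(\tau_x>j)\le c(1+x)\sqrt n.
\end{equation}

\subsection{Convergence of the Laplace functionals}

Fix $f\in\cC$, write $I:=I(f)$, and set
\[
\Phi_n(x):=\exp\Big(-\sum_{|z|=n}f(x+V(z)-a_n)\Big),\qquad \Phi(x):=\exp\big(-\kappa I\ee^{-x}Z_\infty\big).
\]
We condition on a generation $k$ such that $k/n$ tends to $0$ slowly. By Proposition \ref{profile}(i),
\[
\delta_n:=\frac1n+\sup_{j\ge n/2}\int_0^\infty(1+x)|h_j(x)-I\gamma_j(x)|\dd x\to0.
\]
Let $k:=\lceil n\sqrt{\delta_n}\,\rceil$ and $m:=n-k$, with $n$ large. Then
\begin{equation}\label{choice}
k\ge\sqrt n,\qquad k/n\to0,\qquad (n/k)^{3/2}\delta_n\to0.
\end{equation}

\medskip\noindent\emph{Step 1: an averaged starting point.} We claim that, for every $A>0$,
\begin{equation}\label{averaged}
\int_{-A}^A\E\Big|\E[\Phi_n(x)\,|\,\cF_k]-\Phi(x)\Big|\dd x\to0.
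\end{equation}
For $|z|=k$, put
\[
y_z:=x+V(z),\qquad p_z:=\ee^{-y_z}n^{3/2}h_m(y_z-a_n),\qquad w_z:=\kappa I\,(y_z)_+\ee^{-y_z}.
\]
By the branching property, $\E[\Phi_n(x)\,|\,\cF_k]=\prod_{|z|=k}(1-p_z)$. Comparing factors one at a time,
\[
\Big|\prod_{|z|=k}(1-p_z)-\prod_{|z|=k}\ee^{-w_z}\Big|\le\sum_{|z|=k}|p_z-w_z|+\sum_{|z|=k}w_z^2.
\]
Since $M_k\to\infty$, we have $\sup_zw_z\to0$ and, eventually, $\sum_zw_z=\kappa I\ee^{-x}(Z_k+xW_k)$. By \eqref{mart}, it follows that $\prod_z\ee^{-w_z}\to\Phi(x)$ and $\sum_zw_z^2\to0$ almost surely.

The integrand in \eqref{averaged} is bounded, and the events $\Omega_A:=\{\inf_jM_j\ge-A\}$ increase to an almost sure event as $A\to\infty$. So it suffices to prove that, for every $A$,
\[
J_n:=\int_{-A}^A\ee^x\,\E\Big[\sum_{|z|=k}|p_z-w_z|;\,\Omega_A\Big]\dd x\to0.
\]
Constants may now depend on $A$ and $f$. By \eqref{mto},
\[
J_n\le\int_{-A}^A\E\big[(\Delta_1+\Delta_2)(x+S_k);\,\uS_k\ge-A\big]\dd x,
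\]
where
\[
\Delta_1(y):=n^{3/2}\,|h_m-I\gamma_m|(y-a_n),\qquad \Delta_2(y):=I\,\big|n^{3/2}\gamma_m(y-a_n)-\kappa y_+\big|.
\]

By Fubini's theorem and \eqref{ballot2}, the contribution of $\Delta_1$ is
\begin{multline*}
\int_\R\Delta_1(y)\,\P(|S_k-y|\le A,\ \uS_k\ge-A)\dd y\\
\le c\Big(\frac nk\Big)^{3/2}\int_{-2A}^\infty(1+|y|)\,|h_m-I\gamma_m|(y-a_n)\dd y.
\end{multline*}
The part of the last integral over $y\ge2a_n$ is at most $2\delta_n$. For $y\le2a_n$ we have $y-a_n\le2\log m$, so the remaining part is at most $cn^{-5/4}(\log n)^2\le c\delta_n$, by Proposition \ref{rough} and the definition of $\gamma_m$. By \eqref{choice}, the contribution of $\Delta_1$ tends to $0$.

For $\Delta_2$, use $0\le y_+-(y-a_n)_+\le a_n$, $(n/m)^{3/2}-1\le ck/n$, and $1-\ee^{-s^2}\le s$ for $s\ge0$. These give
\[
\Delta_2(y)\le c\Big(\log n+\frac kn|y|+\frac{y^2}{\sqrt n}\Big)\le c\Big(\log n+\frac{k+y^2}{\sqrt n}\Big).
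\]
By \eqref{ballot1} and \eqref{wald}, the contribution of $\Delta_2$ is at most $c\big(k^{-1/2}\log n+\sqrt{k/n}\,\big)$, which tends to $0$ by \eqref{choice}. This proves \eqref{averaged}.

\medskip\noindent\emph{Step 2: removing the average.} By \eqref{averaged},
\begin{equation}\label{weak}
\int_\R\E[G(x)\Phi_n(x)]\dd x\to\int_\R\E[G(x)\Phi(x)]\dd x
\end{equation}
whenever $G(x)=\one_{[s,t]}(x)\one_{B'}$ with $B'\in\bigcup_j\cF_j$. Such functions span a dense subspace of $L^1(\mathrm dx\otimes\P|_{\cF_\infty})$, and $0\le\Phi_n\le1$, so \eqref{weak} holds for every $G$ in this space. Take $G(x)=\varepsilon^{-1}\one_{[Y,Y+\varepsilon]}(x)\one_B$. As $\Phi_n$ and $\Phi$ are nondecreasing in $x$,
\[
\limsup_{n\to\infty}\E[\Phi_n(Y);B]\le\E[\Phi(Y+\varepsilon);B].
\]
The interval $[Y-\varepsilon,Y]$ gives in the same way $\liminf_n\E[\Phi_n(Y);B]\ge\E[\Phi(Y-\varepsilon);B]$. Letting $\varepsilon\to0$ proves Theorem \ref{laplace}.\qed

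\section{The recursion and the proof of Proposition \ref{rough}}

For bounded measurable $g$ with $0\le g(x)\le\ee^x$, define
\begin{align*}
Fg(x)&:=\ee^x\,\E\Big[1-\prod_{|z|=1}\big(1-\ee^{-x-V(z)}g(x+V(z))\big)\Big],\\
Pg(x)&:=\E\Big[\sum_{|z|=1}\ee^{-V(z)}g(x+V(z))\Big]=\E[g(x+S_1)].
\end{align*}
The map $F$ is nondecreasing. Numbers $p_i\in[0,1]$ with finite sum $s$ satisfy
\begin{equation}\label{union}
s-s\min(1,s)\le1-\ee^{-s}\le1-\prod_i(1-p_i)\le s.
\end{equation}
The last inequality is the union bound, and it gives $Fg\le Pg$. Conditioning on the first generation, we obtain
\begin{equation}\label{sub}
h_{n+1}=Fh_n\le Ph_n,\qquad h_0(x)=\ee^x(1-\ee^{-f(x)}).
\end{equation}

\begin{proof}[Proof of Proposition \ref{rough}]
Let $\ell:=2\log n$. For $y<-\ell$ and every $j$ we have $h_j(y)\le\ee^y\le n^{-2}$, so we may assume $|x|\le\ell$. We have $h_0\le\ee^b\one_{(-\infty,b]}$, and by \eqref{sub} the process $(h_{n-j}(x+S_j))_{0\le j\le n}$ is a bounded submartingale. Stop it when $x+S_j$ first goes below $-\ell$. By \eqref{ballot2},
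\[
h_n(x)\le n^{-2}+\ee^b\,\P(x+\uS_n\ge-\ell,\ x+S_n\le b)\le n^{-2}+c\,\ee^b(1+b+\ell)^3n^{-3/2},
\]
which is at most $c_bn^{-5/4}$.
\end{proof}

\section{Proof of Proposition \ref{profile}}

\subsection{The killed random walk}

Let $T:=\min\{n\ge1:S_n\ge0\}$ and $H:=S_T$. Then $0<\E[H]<\infty$. Define
\[
R(y):=\E[H]\sum_{k\ge0}\P(\uS_k\ge0,\ S_k\le y),\qquad y\ge0.
\]
By time reversal, the sum is the renewal function of $H$. We recall three classical facts (\cite[XII.7 and XVIII.5]{F}, \cite[Section 2.2]{AS}): $R(y)\sim y$ as $y\to\infty$; $\P(T>n)\sim\E[H]\sqrt{2/(\pi\sigma^2n)}$; and
\begin{equation}\label{harmonic}
R(y)=\E[R(y-S_1);\,y-S_1\ge0],\qquad y\ge0.
\end{equation}
(They are usually stated for strict ladder variables. Passing to weak ones multiplies the mean height and the asymptotic tail of the epoch by $\P(H>0)$, and divides the renewal function by the same number.) In particular $c^{-1}(1+y)\le R(y)\le c(1+y)$.

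Caravenna's local limit theorem \cite[Theorem 1]{C}, applied to the non-lattice walk $-S$ and combined with the asymptotics of $\P(T>n)$, says that for each $\delta>0$, uniformly in $x\in\R$,
\begin{equation}\label{llt}
\P\big(T>n,\ -S_n\in[x-\delta,x)\big)=\E[H]\,\delta\,\gamma_n(x)+o(1/n).
\end{equation}

We work with the norm and the killed transition operator
\[
\|g\|:=\int_0^\infty|g(x)|R(x)\dd x,\qquad Kg(x):=\one_{\{x\ge0\}}\E[g(x+S_1);\,x+S_1\ge0].
\]
The substitution $y=x+S_1$ and \eqref{harmonic} give the conservation of mass:
\begin{equation}\label{mass}
\|Kg\|=\|g\|\qquad\text{for }g\ge0.
\end{equation}
The substitution $x=t\sqrt n$ and dominated convergence give $\|\gamma_n\|\to1$, and $\|\gamma_{n-m}-\gamma_n\|\to0$ for fixed $m$. The next lemma is an $L^1$ form of \eqref{llt}; pointwise forms can be found in \cite{D}.

\begin{lemma}\label{linear}
If $\|g\|<\infty$, then $\big\|K^ng-\big(\int_0^\infty gR\big)\gamma_n\big\|\to0$.
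\end{lemma}

\begin{proof}
By \eqref{mass}, the linear maps $g\mapsto K^ng-(\int_0^\infty gR)\gamma_n$ are uniformly bounded. By density, it is enough to treat $g=\one_{[0,a]}$. For $x\ge0$ we then have $K^ng(x)=\P(x+\uS_n\ge0,\ x+S_n\le a)$. Cut the path at the first time $n-k$ at which it attains its minimum, and reverse the first piece:
\[
K^ng(x)=\sum_{k=0}^n\int_{[0,a]}\P(\uS_k\ge0,\ S_k\in\mathrm ds)\ \P\big(T>n-k,\ -S_{n-k}\in[x-(a-s),x]\big).
\]
By \eqref{llt} and Fatou's lemma, for every $t>0$,
\[
\liminf_{n\to\infty}\frac{K^ng(t\sqrt n)}{\gamma_n(t\sqrt n)}\ge\E[H]\sum_{k\ge0}\E\big[(a-S_k)_+;\,\uS_k\ge0\big]=\int_0^aR=\|g\|.
\]
Under the substitution $x=t\sqrt n$, the measure $\gamma_n(x)R(x)\dd x$ is bounded by $c(1+t)\gamma_1(t)\dd t$. By dominated convergence, the positive part of $\|g\|\gamma_n-K^ng$ tends to $0$ in norm. By \eqref{mass}, the integral of this function against $R$ is $\|g\|(\|\gamma_n\|-1)\to0$. So its negative part also tends to $0$ in norm.
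\end{proof}

\subsection{Convergence: parts (i) and (ii)}

Let $\beta_j:=\sup_{x<0}h_j(x)$ and $q(x):=\P(x+S_1<0)$. Since $\E[S_1^2]<\infty$, we have $\|q\|<\infty$. By Proposition \ref{rough},
\[
\eta_m:=\|q\|\sum_{j\ge m}\beta_j
\]
is finite and tends to $0$ as $m\to\infty$. On $\R_+$, \eqref{sub} gives $h_{j+1}\le Kh_j+\beta_jq$. Iterating and using \eqref{mass}, we get, for $n\ge m$,
\begin{equation}\label{iterate}
h_n\le K^{n-m}h_m+r_{m,n}\ \text{ on }\R_+,\qquad r_{m,n}:=\sum_{j=m}^{n-1}\beta_jK^{n-1-j}q,\qquad \|r_{m,n}\|\le\eta_m.
\end{equation}
Thus $\|h_n\|\le\|h_m\|+\eta_m$ for all $n\ge m$. As $\|h_0\|<\infty$, it follows that
\[
I(f):=\lim_{n\to\infty}\|h_n\|\quad\text{exists, and}\quad I(f)\le\|h_0\|+\eta_0<\infty.
\]

The difference between the two sides of the first inequality in \eqref{iterate} is nonnegative, so its norm is the difference of their norms, namely $\|h_m\|+\|r_{m,n}\|-\|h_n\|$. Hence
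\[
\|h_n-K^{n-m}h_m\|\le\|h_m\|-\|h_n\|+2\eta_m.
\]
Lemma \ref{linear}, applied to $h_m$, now gives
\[
\limsup_{n\to\infty}\|h_n-I(f)\gamma_n\|\le2\,\big|\|h_m\|-I(f)\big|+2\eta_m.
\]
Letting $m\to\infty$ proves (i).

If $f=\theta\one_{(-\infty,b]}$, then $h_0\le\theta\ee^b\one_{(-\infty,b]}$, so $\beta_j\le\theta\ee^b$ for all $j$ by \eqref{sub}. Also $\beta_j\le c_bj^{-5/4}$ for $j\ge1$, uniformly in $\theta$. By dominated convergence, $\|h_0\|+\eta_0\to0$ as $\theta\to0$. This proves (ii).

\subsection{Positivity: part (iii)}

Let $f=\infty\one_{(-\infty,1]}$ and $0<\varepsilon\le1$. We show that a small initial datum loses only a small fraction of its mass. Define
\[
g_0:=\varepsilon\one_{[0,1]},\qquad g_{n+1}:=\one_{\R_+}Fg_n.
\]
Since $g_0\le h_0$ and $F$ is nondecreasing, $g_n\le h_n$. Since $F\le P$, we have $g_{n+1}\le Kg_n$, and so $g_n\le\varepsilon K^n\one_{[0,1]}\le\varepsilon$.

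Choose $j$ such that $p:=\P(S_j<-1)>0$. From any point of $[0,1]$ the walk goes below $0$ within $j$ steps with probability at least $p$. Therefore, for every $x$,
\begin{equation}\label{green}
\sum_{n\ge0}g_n(x)\le\varepsilon\sum_{n\ge0}\P(\tau_x>n,\ x+S_n\le1)\le\frac\varepsilon p\sum_{n\ge0}\P(n<\tau_x\le n+j)\le\frac{j\varepsilon}p.
\end{equation}
Apply the lower bound in \eqref{union} with $s=\sum_{|z|=1}\ee^{-x-V(z)}g_n(x+V(z))\le\varepsilon\ee^{-x}X$. For $x\ge0$ this gives
\[
0\le Kg_n(x)-g_{n+1}(x)\le\E\Big[\min(1,\varepsilon\ee^{-x}X)\sum_{|z|=1}\ee^{-V(z)}g_n(x+V(z))\Big].
\]
By \eqref{mass}, the norm of $Kg_n-g_{n+1}$ is $\|g_n\|-\|g_{n+1}\|$. Summing over $n$ and using \eqref{green},
\[
\|g_0\|-\lim_{n\to\infty}\|g_n\|\le\frac{j\varepsilon}p\,\E\Big[X\int_0^\infty\min(1,\varepsilon\ee^{-x}X)R(x)\dd x\Big].
\]
The inner integral is at most $c(1+\log_+X)^2$ and tends to $0$ with $\varepsilon$. By \eqref{H3} and dominated convergence, the right side is $o(\varepsilon)$. Consequently
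\[
I(f)\ge\lim_{n\to\infty}\|g_n\|\ge\varepsilon\int_0^1R-o(\varepsilon),
\]
which is positive for small $\varepsilon$. This completes the proof of Proposition \ref{profile}.\qed

\begin{thebibliography}{99}\small

\bibitem{AR} L. Addario-Berry and B. Reed. Minima in branching random walks. \emph{Ann. Probab.} 37 (2009), 1044--1079.

\bibitem{A} E. A\"{\i}d\'ekon. Convergence in law of the minimum of a branching random walk. \emph{Ann. Probab.} 41 (2013), 1362--1426.

\bibitem{ABBS} E. A\"{\i}d\'ekon, J. Berestycki, \'E. Brunet and Z. Shi. Branching Brownian motion seen from its tip. \emph{Probab. Theory Related Fields} 157 (2013), 405--451.

\bibitem{AS} E. A\"{\i}d\'ekon and Z. Shi. The Seneta--Heyde scaling for the branching random walk. \emph{Ann. Probab.} 42 (2014), 959--993.

\bibitem{ABK} L.-P. Arguin, A. Bovier and N. Kistler. The extremal process of branching Brownian motion. \emph{Probab. Theory Related Fields} 157 (2013), 535--574.

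\bibitem{BK} J. D. Biggins and A. E. Kyprianou. Measure change in multitype branching. \emph{Adv. in Appl. Probab.} 36 (2004), 544--581.

\bibitem{BM} P. Boutaud and P. Maillard. A revisited proof of the Seneta--Heyde norming for branching random walks under optimal assumptions. \emph{Electron. J. Probab.} 24 (2019).

\bibitem{BDZ} M. Bramson, J. Ding and O. Zeitouni. Convergence in law of the maximum of nonlattice branching random walk. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 52 (2016), 1897--1924.

\bibitem{BZ} M. Bramson and O. Zeitouni. Tightness for a family of recursion equations. \emph{Ann. Probab.} 37 (2009), 615--653.

\bibitem{BD} \'E. Brunet and B. Derrida. A branching random walk seen from the tip. \emph{J. Stat. Phys.} 143 (2011), 420--446.

\bibitem{C} F. Caravenna. A local limit theorem for random walks conditioned to stay positive. \emph{Probab. Theory Related Fields} 133 (2005), 508--530.

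\bibitem{CL} L. Chataignier and L. Luo. Upper moderate deviation probabilities for the maximum of a branching random walk. arXiv:2601.08766 (2026).

\bibitem{D} R. A. Doney. Local behaviour of first passage probabilities. \emph{Probab. Theory Related Fields} 152 (2012), 559--588.

\bibitem{F} W. Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed. Wiley, 1971.

\bibitem{G} C. Graham. The Bramson correction for Fisher--KPP equations with nonlocal diffusion. arXiv:2005.04524 (2020).

\bibitem{HNRR} F. Hamel, J. Nolen, J.-M. Roquejoffre and L. Ryzhik. A short proof of the logarithmic Bramson correction in Fisher--KPP equations. \emph{Netw. Heterog. Media} 8 (2013), 275--289.

\bibitem{Hu} Yuanyang Hu. Bramson correction and convergence to the critical wave for Fisher--KPP equations on $\mathbb Z^d$. arXiv:2609.10143 (2026).

\bibitem{HS} Yueyun Hu and Z. Shi. Minimal position and critical martingale convergence in branching random walks, and directed polymers on disordered trees. \emph{Ann. Probab.} 37 (2009), 742--789.

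\bibitem{K} O. Kallenberg. \emph{Random Measures}, 3rd ed. Akademie-Verlag and Academic Press, 1983.

\bibitem{Ko} M. V. Kozlov. On the asymptotic behavior of the probability of non-extinction for critical branching processes in a random environment. \emph{Theory Probab. Appl.} 21 (1976), 791--804.

\bibitem{LS} S. P. Lalley and T. Sellke. A conditional limit theorem for the frontier of a branching Brownian motion. \emph{Ann. Probab.} 15 (1987), 1052--1061.

\bibitem{L} R. Lyons. A simple path to Biggins' martingale convergence for branching random walk. In \emph{Classical and Modern Branching Processes}, Springer, 1997, 217--221.

\bibitem{M} T. Madaule. Convergence in law for the branching random walk seen from its tip. \emph{J. Theoret. Probab.} 30 (2017), 27--63.

\bibitem{Mai} P. Maillard. A note on stable point processes occurring in branching Brownian motion. \emph{Electron. Commun. Probab.} 18 (2013), no. 5.

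\bibitem{NRR} J. Nolen, J.-M. Roquejoffre and L. Ryzhik. Convergence to a single wave in the Fisher--KPP equation. \emph{Chin. Ann. Math. Ser. B} 38 (2017), 629--646.

\end{thebibliography}
\end{document}
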